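\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
\title[Elementary stability for the non-abelian $X$-ray transform]{An elementary proof of stability for the non-abelian $X$-ray transform in dimension $\ge 3$}
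\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-abelian $X$-ray transform sends a matrix potential $\Phi$ on a compact Riemannian manifold $M$ to its scattering data $C_\Phi$. For $\dim M\ge 3$ and under a convex foliation condition, Bohr \cite{Boh21} proved a H\"older estimate for the inverse map with partial data, uniformly on bounded subsets of $C^k$ for some large $k$. We give a short, self-contained proof, which also shows that $k=1$ suffices and that the exponent can be taken independent of the potentials.

The proof rests on a Carleman estimate for $X$-ray transforms whose weights are only Lipschitz along geodesics. We obtain it from Plancherel's theorem and integration by parts, without pseudodifferential operators or layer stripping.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a compact, connected, non-trapping Riemannian manifold of dimension $d$ whose boundary is strictly convex. To a continuous potential $\Phi:M\to\C^{m\times m}$ and a maximal unit-speed geodesic $\gamma:[0,\tau]\to M$ one associates the solution $U_\Phi:[0,\tau]\to\Gl(m,\C)$ of
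\begin{equation}\label{ode}
\dot U_\Phi(t)=-\Phi(\gamma(t))U_\Phi(t),\qquad U_\Phi(\tau)=\id.
\end{equation}
The matrices $C_\Phi(\gamma)=U_\Phi(0)$ form the \emph{scattering data}, or \emph{non-abelian $X$-ray transform}, of $\Phi$. We ask how stably $\Phi$ is determined in an open set $O\subset M$ by the scattering data of the geodesics contained in $O$.

Suppose that $d\ge3$ and that $O$ is exhausted by a strictly convex function. Then smooth potentials are uniquely determined, by a theorem of Paternain, Salo, Uhlmann and Zhou \cite{PSUZ19}. Bohr \cite{Boh21} strengthened this to a H\"older estimate whose constants are uniform on every $C^k$-ball, for an unspecified integer $k$. Such uniformity is what the statistical theory of \cite{MNP21} requires. His proof takes from \cite{UhVa16,PSUZ19} the fact that a localised normal operator is an elliptic scattering pseudodifferential operator. It then adds a quantitative parametrix construction, $C^k$-bounds for smooth integrating factors and a quantitative layer stripping argument. The purpose of this article is to prove Bohr's theorem without any of these four ingredients.

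\subsection{Notation and Background}
Let $SM$ be the unit sphere bundle, $\varphi_t$ the geodesic flow and $\gamma_{x,v}$ the geodesic with initial data $(x,v)$. We identify the set $\Gamma$ of maximal unit-speed geodesics $\gamma:[0,\tau(\gamma)]\to M$ with
\[
\partial_+SM=\{(x,v)\in SM: x\in\partial M,\ g(\nu,v)\ge0\},
\]
where $\nu$ is the inner unit normal. The geodesics contained in $O$ form a subset $\M_O$, and $L^2(\M_O)$ refers to the Riemannian measure of $\partial_+SM$. We write $\d\gamma$ for $g(\nu,v)$ times this measure and $\norm{\cdot}_{\Gamma'}$ for the norm of $L^2(\Gamma',\d\gamma)$. Thus $\norm{\cdot}_{\Gamma'}\le\norm{\cdot}_{L^2(\M_O)}$ if $\Gamma'\subset\M_O$.

We use three textbook facts about manifolds as above \cite[Ch.\,3]{PSU23}: the length $\tau$ is continuous, hence bounded, on $\Gamma$; any two points are joined by a geodesic in $M$; and the Liouville measure satisfies Santal\'o's formula
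\begin{equation}\label{santalo}
\int_{SM}F=\int_\Gamma\int_0^{\tau(\gamma)}F(\gamma(t),\dot\gamma(t))\,\d t\,\d\gamma,\qquad F\in L^1(SM).
\end{equation}

By a \emph{weight} we mean a bounded Borel map $W:SM\to\C^{n\times n}$ that is Lipschitz along each geodesic. When $\gamma$ is understood we write $W(t)=W(\gamma(t),\dot\gamma(t))$ and $\dot W=\d W/\d t$, and likewise for other functions on $SM$ or $M$. For bounded Borel functions $f:M\to\C^n$ let
\[
I_Wf(\gamma)=\int_0^{\tau(\gamma)}W(t)f(\gamma(t))\,\d t,\qquad I=I_{\id}.
\]
If only some geodesics are under consideration, $W$ need only be defined along those. We write $\jb{y}=(1+|y|^2)^{1/2}$ and $a\vee b=\max(a,b)$, and $a\lesssim b$ means $a\le Cb$ for a constant $C$. The Fourier transform is unitary. Finally, $\chi:\R\to[0,1]$ is a fixed smooth even function, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$.

\begin{definition}[\cite{PSUZ19}]\label{foliation}
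An open set $O\subset M$ satisfies the \emph{foliation condition} if it carries a smooth function $\rho:O\to\R$ with positive definite Hessian, such that $\{\rho\ge c\}=\{x\in O:\rho(x)\ge c\}$ is compact whenever $c>\inf_O\rho$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{main}
Let $d\ge3$, let $O\subset M$ satisfy the foliation condition and let $K\subset O$ be compact. Then there are $\mu\in(0,1)$ and a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ such that all $\Phi,\Psi\in C^1(M,\C^{m\times m})$ satisfy
\begin{equation}\label{maineq}
\norm{\Phi-\Psi}_{L^2(K)}\le\omega\big(\norm{\Phi}_{C^1(M)}\vee\norm{\Psi}_{C^1(M)}\big)\cdot\norm{C_\Phi-C_\Psi}_{L^2(\M_O)}^{\mu}.
\end{equation}
\end{theorem}

Theorem 1.3 of \cite{Boh21} asserts this estimate for smooth potentials, with a constant $C(\Phi,\Psi)$ and an exponent $\mu(\Phi,\Psi)$ for which $C\vee\mu^{-1}$ is bounded by a non-decreasing function of $\norm{\Phi}_{C^k}\vee\norm{\Psi}_{C^k}$, for some $k$. Theorem \ref{main} gives that statement with $k=1$ and constant $\mu$. The proof also yields uniqueness for continuous potentials (Remark \ref{continuous}).

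\subsection{Key ideas and structure}
As in \cite{PSU12,PSUZ19,Boh21}, the first step is to pass to a linear problem.

\begin{lemma}[Pseudo-linearisation]\label{pseudolin}
For continuous $\Phi,\Psi$ define a weight acting on $E\in\C^{m\times m}\cong\C^{m^2}$ by $W(t)E=U_\Phi(t)^{-1}EU_\Psi(t)$. Then
\[
I_W(\Phi-\Psi)=C_\Phi^{-1}(C_\Phi-C_\Psi).
\]
Moreover $|W|$, $|W^{-1}|$, $|\dot W|$ and $|C_\Phi^{-1}|$ are bounded by a non-decreasing function of $\norm{\Phi}_{L^\infty}\vee\norm{\Psi}_{L^\infty}$.
\end{lemma}

\begin{proof}
By \eqref{ode} we have $\dot WE=U_\Phi^{-1}(\Phi E-E\Psi)U_\Psi$. For $E=\id$ the right hand side is $W(\Phi-\Psi)$, so integration gives $I_W(\Phi-\Psi)=\id-C_\Phi^{-1}C_\Psi$. The bounds follow from Gronwall's inequality, which gives $|U_\Phi^{\pm1}|\le\exp(\tau\norm{\Phi}_{L^\infty})$ in the operator norm, and likewise for $\Psi$.
\end{proof}

Let $\rho_*(\gamma)$ be the minimum of $\rho$ on $\gamma$, attained at the time $t_*$. For small $h>0$ put $u=e^{\rho/h^2}f$. Then
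\[
e^{\rho_*/h^2}I_Wf=\int e^{-(\rho-\rho_*)/h^2}\,Wu\,\d t,
\]
and by convexity the exponential confines the integral to $|t-t_*|\lesssim h$. There $W(t)=W(t_*)+O(h)$, and the matrix $W(t_*)$ can be taken out of the integral. The same applies to a partition of unity. Up to errors of relative size $h$, we may therefore assume that $W=\id$ and that $u$ has small support.

To absorb these errors, we need a lower bound for $I$ and an upper bound for Lipschitz weights in terms of one and the same norm $\norm{u}_h$. Section \ref{s_euclid} introduces this norm and compares it with quadratic forms on $\R^d$. Section \ref{s_local} deduces the two bounds. Section \ref{s_proof} adds them up to a Carleman estimate and obtains Theorem \ref{main} by optimising over $h$. Two simple facts about convexity are proved in the appendix.

Several of the ideas are borrowed. Exponential conjugation, together with a Gaussian cut-off to geodesics nearly tangent to the level sets of $\rho$, is due to Uhlmann and Vasy \cite{UhVa16}. Closest to our argument is Vasy's semiclassical version of their method \cite{Vas20}, whose small parameter is our $h^2$. Using a pseudodifferential algebra adapted to the foliation, he inverts the unweighted transform without layer stripping, provided that geodesics have no points conjugate to their points of tangency. The form in Step (3) of Section \ref{s_local} is essentially the quadratic form of his operator. Our upper bound is a relative of the $L^2$ velocity averaging lemma \cite{GLPS88}. Carleman estimates of a different kind were used by Paternain and Salo \cite{PaSa18} to absorb matrix attenuations in negative curvature, and the passage from a Carleman estimate to a H\"older estimate is classical in unique continuation.

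\section{Euclidean Estimates}\label{s_euclid}

For $0<h\le1$ and $u\in L^2(\R^d)$ define
\begin{equation}\label{hnorm}
\norm{u}_h^2=h\int_{S^{d-1}}\int_{\R^d}\jb{\theta_1/h}^{-2}\jb{h\,\theta\cdot\zeta}^{-2}\,|\hat u(\zeta)|^2\,\d\zeta\,\d\theta.
\end{equation}
Since $\jb{\theta_1/h}^2\le2h^{-2}$ and $\jb{h\,\theta\cdot\zeta}\le\jb{\zeta}$, we have
\begin{equation}\label{crude}
h^{3/2}\norm{u}_{H^{-1}(\R^d)}\lesssim\norm{u}_h<\infty.
\end{equation}
For real $u$, supported in $\{|z|\le\epsilon\}$, we consider the quadratic forms
\[
B_b(u)=\int_{S^{d-1}}\int_\R\int_{\R^d}b(z,r,\theta)\,u(z+r\theta)\,u(z)\,\d z\,\d r\,\d\theta.
\]
It suffices that the \emph{kernel} $b$ is defined on $D_\epsilon=\{|z|\le2\epsilon,\ |r|\le4\epsilon\}\times S^{d-1}$. We require it to be continuous there, and smooth on each of the halves $r\ge0$ and $r\le0$. Its size is measured by
\[
[b]_h=\max_{j=0,1,2}\ \sup_{D_\epsilon\cap\{r\ne0\}}\ \jb{r/h}^2\jb{\theta_1/h}^2\,h^j|\nabla^j_{z,r}b|.
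\]

\begin{proposition}\label{euclid}
Let $0<h\le\epsilon\le1$ and let $u\in L^2(\R^d)$ be real and supported in $\{|z|\le\epsilon\}$. The following hold with constants independent of $h$, $\epsilon$ and $u$.
\begin{enumerate}[label=(\roman*)]
\item\label{euclid1} We have $|B_b(u)|\lesssim[b]_h\norm{u}_h^2$, uniformly over all kernels $b$.
\item\label{euclid2} If $d\ge3$ and $J_0,\alpha_0,\beta_0$ are smooth positive functions of $\theta\in S^{d-1}$, then
\begin{equation}\label{model}
B_{b_0}(u)\gtrsim\norm{u}_h^2\quad\text{for}\quad b_0=J_0\,e^{-(\alpha_0^2r^2+\beta_0^2\theta_1^2)/h^2}.
\end{equation}
\end{enumerate}
\end{proposition}

The assumption $d\ge3$ enters this article only through the following lemma.

\begin{lemma}\label{sphere}
Let $d\ge3$ and $\xi,\eta\in\R^d$, and put $Z=\{y\in\R^d:|\xi\cdot y|\le1,\ |\eta\cdot y|\le1\}$. Then, with a constant depending only on $d$,
\[
\int_{S^{d-1}}\jb{\xi\cdot\theta}^{-2}\jb{\eta\cdot\theta}^{-2}\,\d\theta\lesssim\mathrm{area}(S^{d-1}\cap Z).
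\]
\end{lemma}

\begin{proof}
The integrand is non-increasing along rays from the origin, so the left hand side is at most $d$ times the integral over the closed unit ball $\mathbb B$. Cut $\mathbb B$ into the pieces on which $j\le\xi\cdot y<j+1$ and $l\le\eta\cdot y<l+1$ ($j,l\in\Z$). The difference of two points of one piece lies in $2\mathbb B\cap Z\subset2(\mathbb B\cap Z)$, so each piece has volume at most $2^d\,\mathrm{vol}(\mathbb B\cap Z)$. As $\sum_{j,l}\jb{j}^{-2}\jb{l}^{-2}<\infty$, the integral is $\lesssim\mathrm{vol}(\mathbb B\cap Z)$.

Since $d\ge3$, some unit vector $e$ is orthogonal to $\xi$ and $\eta$. Then $Z$ is invariant under translations along $e$, so $\mathbb B\cap Z$ and $S^{d-1}\cap Z$ have the same orthogonal projection $P\subset e^\perp$. Hence $\mathrm{vol}(\mathbb B\cap Z)\le2\,\mathrm{area}(P)\le2\,\mathrm{area}(S^{d-1}\cap Z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{euclid}]
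For \ref{euclid1}, multiply $b$ by $\chi(|z|/\epsilon)\chi(r/(2\epsilon))$ and extend it by zero. This does not change $B_b(u)$ and, as $h\le\epsilon$, it increases $[b]_h$ by at most a constant factor. We prove the estimate for the new kernel and all real $u\in L^2(\R^d)$. By density we may take $u\in C_c^\infty(\R^d)$.

Fix $\theta$ and define $w$ by $\hat w(\zeta)=\hat u(\zeta)/(1+ih\,\theta\cdot\zeta)$, so that $u=w+h\,\theta\cdot\nabla w$. The vector field $T_1=h\partial_r$ annihilates $w(z)$, and $T_2=h\,\theta\cdot\nabla_z-h\partial_r$ annihilates $w(z+r\theta)$. Therefore
\[
u(z+r\theta)u(z)=(1+T_1)(1+T_2)\big[w(z+r\theta)w(z)\big].
\]
We move both operators onto $b$, in the sense of distributions. The only singular term comes from the jump of $\partial_rb$ at $r=0$, so $(1-T_1)(1-T_2)b$ is a measure with
\[
|(1-T_1)(1-T_2)b|\lesssim[b]_h\jb{\theta_1/h}^{-2}\big(\jb{r/h}^{-2}\,\d r+h\,\delta_0(\d r)\big)\,\d z.
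\]
The Cauchy--Schwarz inequality in $z$ now gives
\[
\Big|\iint b(z,r,\theta)\,u(z+r\theta)u(z)\,\d z\,\d r\Big|\lesssim[b]_h\,h\jb{\theta_1/h}^{-2}\norm{w}_{L^2}^2.
\]
As $\norm{w}_{L^2}^2=\int\jb{h\,\theta\cdot\zeta}^{-2}|\hat u|^2\,\d\zeta$, integration over $\theta$ proves \ref{euclid1}.

For \ref{euclid2}, insert $\int u(z+r\theta)u(z)\,\d z=\int e^{ir\theta\cdot\zeta}|\hat u(\zeta)|^2\,\d\zeta$ and evaluate the Gaussian integral in $r$. This gives
\[
B_{b_0}(u)=h\int_{\R^d}\int_{S^{d-1}}\frac{\sqrt\pi J_0}{\alpha_0}\exp\Big(-\frac{\beta_0^2\theta_1^2}{h^2}-\frac{(h\,\theta\cdot\zeta)^2}{4\alpha_0^2}\Big)\,\d\theta\ |\hat u(\zeta)|^2\,\d\zeta.
\]
The inner integral is $\gtrsim\mathrm{area}\{\theta:|\theta_1/h|\le1,\ |h\,\theta\cdot\zeta|\le1\}$. Now apply Lemma \ref{sphere} with $\xi=(1/h,0,\dots,0)$ and $\eta=h\zeta$.
\end{proof}

\section{Local Estimates for the Weighted X-ray transform}\label{s_local}

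In this section and in Section \ref{ss_carleman} we assume that $d\ge3$ and that $\rho$ is as in Definition \ref{foliation}, with $\inf_O\rho<0$. Then $L=\{\rho\ge0\}$ is compact and, by Lemma \ref{critical}, free of critical points. For unit vectors over $O$ put
\[
\lambda(x,v)=\d\rho_x(v),\qquad H(x,v)=\Hess\rho\,(v,v)=\dot\lambda.
\]
Over $L$ we have $2c_0\le H\lesssim1$ for some $c_0>0$. By Taylor's formula, every geodesic segment in $L$ satisfies
\begin{equation}\label{taylor}
\rho(t')-\rho(t)\ \ge\ \lambda(t)(t'-t)+c_0(t'-t)^2\ \ge\ -\lambda(t)^2/(4c_0).
\end{equation}
Let $\Gamma_L\subset\M_O$ be the set of maximal geodesics contained in $L$, and $\rho_*(\gamma)=\min_\gamma\rho$. For $\delta>0$ let $\Gamma(\delta)$ consist of those $\gamma\in\Gamma_L$ on which $|\lambda|\le\delta$ at some time.

\begin{theorem}\label{local}
Every $p\in O$ with $\rho(p)>0$ has a coordinate neighbourhood $U\subset L$, open in $M$, and constants $R,h_0>0$ with the following properties. Let $0<h\le h_0$ and let $u:M\to\C^n$ be a bounded Borel function that vanishes outside $U$.
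\begin{enumerate}[label=(\roman*)]
\item\label{upper} If a weight $W$ satisfies $|W|+h|\dot W|\le\jb{\lambda/h}^{-2}$ along the geodesics of a Borel set $\Gamma'\subset\Gamma_L$, then $\norm{I_Wu}_{\Gamma'}\lesssim\norm{u}_h$.
\item\label{lower} If $f=e^{-\rho/h^2}u$, then $\norm{u}_h\lesssim\norm{e^{\rho_*/h^2}If}_{\Gamma(Rh)}$.
\end{enumerate}
Here $\norm{u}_h$ is computed in the coordinates, with $u$ extended by zero. The constants do not depend on $h$, $u$, $W$ or $\Gamma'$.
\end{theorem}

\begin{proof}
Taking real and imaginary parts of all entries, we may assume that $u$ and $W$ are real and scalar.

\medskip\noindent\textbf{Step (1): Coordinates.}
Embed $M$ in a closed Riemannian manifold $N$ of the same dimension and extend $\rho$ smoothly near $p$. Choose coordinates $z$ on $N$, centred at $p$, with $z_1=\rho-\rho(p)$. For small $z$ and $t$ we have $\gamma_{z,v}(t)=z+tY(z,v,t)$, where $Y$ is smooth and $Y(z,v,0)=v$. With $|\cdot|$ the Euclidean norm, set $r=t|Y|$ and $\theta=Y/|Y|$, so that
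\[
\gamma_{z,v}(t)=z+r\theta.
\]
At $t=0$ we have $r=0$ and $\partial_tr>0$, and $v\mapsto\theta$ is a diffeomorphism $S_zN\to S^{d-1}$. By the inverse function theorem there are $t_0,\epsilon_0\in(0,1)$ such that $(z,v,t)\mapsto(z,r,\theta)$ maps $\{|z|<3\epsilon_0,\ |t|<t_0\}$ diffeomorphically onto a neighbourhood of $D_{\epsilon_0}$. We take $t_0$ small enough for Lemma \ref{short} to apply, and then $\epsilon_0$ so small that $2\epsilon_0<\rho(p)$, $4\epsilon_0<c_0t_0^2$, and $H>0$ for $|z|\le 2\epsilon_0$. On $D_{\epsilon_0}$ the quantities $v$, $t$ and $t/r>0$ are smooth functions of $(z,r,\theta)$.

Let $U=M\cap\{|z|<\epsilon\}$, where $\epsilon\le\epsilon_0$ will be fixed in Step (3), and assume that $h\le\epsilon$. Changing variables, we find a smooth Jacobian $J>0$ such that, for bounded $F$,
\begin{equation}\label{polar}
\int_{SM}\int_{|t|<t_0}F(z,v,t)\,u(\gamma_{z,v}(t))\,u(z)\,\d t=B_{JF}(u).
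\end{equation}
By Lemma \ref{short}, it makes no difference here whether $\gamma_{z,v}$ is continued in $N$ or stopped at $\partial M$.

\medskip\noindent\textbf{Step (2): Proof of \ref{upper}.}
We first remove $W$ by an argument on a single geodesic. The function $\kappa(t)=e^{-|t|}(\chi*\chi)(t)$ is supported in $[-4,4]$. Its Fourier transform is a positive multiple of $\jb{\cdot}^{-2}*\hat\chi^2$, and $\hat\chi$ is real, so $\hat\kappa(\sigma)\gtrsim\jb{\sigma}^{-2}$. For $\gamma\in\Gamma$ let $w(t)=\jb{\lambda(t)/h}^{-1}u(\gamma(t))$ when $\gamma(t)\in U$, and $w(t)=0$ for all other $t\in\R$. By Plancherel's theorem,
\begin{equation}\label{energy}
\mathcal E(\gamma):=\iint\kappa\Big(\frac{t'-t}{h}\Big)w(t')w(t)\,\d t'\,\d t\ \gtrsim\ h\int\jb{h\sigma}^{-2}|\hat w(\sigma)|^2\,\d\sigma\ \ge0.
\end{equation}

Now let $\gamma\in\Gamma'$ and put $a=\jb{\lambda/h}W$ on $[0,\tau]$. Since $2c_0\le\dot\lambda\lesssim1$, we have
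\[
|a|+h|\dot a|\lesssim\jb{\lambda/h}^{-1}\qquad\text{and}\qquad\int_0^\tau\jb{\lambda/h}^{-2}\,\d t\lesssim h.
\]
Extend $a$ continuously to $\R$, by zero outside $[-h,\tau+h]$ and linearly on the two remaining intervals. Then $\int_\R(a^2+h^2\dot a^2)\,\d t\lesssim h$, and therefore
\[
|I_Wu(\gamma)|^2=\Big|\int_\R aw\,\d t\Big|^2\le\int\jb{h\sigma}^2|\hat a|^2\,\d\sigma\int\jb{h\sigma}^{-2}|\hat w|^2\,\d\sigma\lesssim\mathcal E(\gamma).
\]
For $4h<t_0$, we obtain from \eqref{energy}, \eqref{santalo} and \eqref{polar} that
\[
\norm{I_Wu}_{\Gamma'}^2\lesssim\int_\Gamma\mathcal E\,\d\gamma=B_{b_1}(u),\qquad b_1=J\,\kappa(t/h)\jb{\lambda_0/h}^{-1}\jb{\lambda_1/h}^{-1},
\]
where $\lambda_0=\lambda(z,v)$ and $\lambda_1=\lambda(\varphi_t(z,v))$.

Both $\lambda_i$ are smooth functions of $(z,r,\theta)$ and equal $\theta_1/|\theta|_g$ at $r=0$. On the support of $b_1$ we have $|r|\lesssim h$, and thus $\jb{\lambda_i/h}\gtrsim\jb{\theta_1/h}$. The derivatives of $\jb{\cdot}^{-1}$ are $\lesssim\jb{\cdot}^{-1}$, and $\kappa$ is continuous and smooth on each closed half-line. Hence $[b_1]_h\lesssim1$ by the chain rule, and \ref{upper} follows from Proposition \ref{euclid}\ref{euclid1}.

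\medskip\noindent\textbf{Step (3): A positive form.}
Put $s=\lambda/\sqrt H$, evaluated at $(z,v)$, and consider the kernel
\[
b=J\,\chi(\epsilon s/h)\,e^{-Q},\qquad Q=(s^2+r\theta_1)/h^2.
\]
We claim that, if $\epsilon$ is small enough,
\begin{equation}\label{positive}
B_b(u)\gtrsim\norm{u}_h^2\qquad(0<h\le\epsilon).
\end{equation}
By Taylor's formula, $r\theta_1=\rho(\gamma_{z,v}(t))-\rho(z)=\lambda t+qt^2$, where $q$ is smooth and equals $H/2$ at $t=0$. Solving for $\lambda$ gives
\[
s=\beta\theta_1-\alpha r,\qquad\text{where}\quad\alpha=\frac{qt}{r\sqrt H},\quad\beta=\frac{r}{t\sqrt H}.
\]
The functions $\alpha,\beta$ are smooth. At $r=0$ they are positive and $2\alpha\beta=1$. Moreover
\[
Q=\alpha^2(r/h)^2+\beta^2(\theta_1/h)^2+(1-2\alpha\beta)(r/h)(\theta_1/h).
\]
Let $J_0,\alpha_0,\beta_0$ be the values of $J,\alpha,\beta$ at $(0,0,\theta)$, and let $Q_0=(\alpha_0^2r^2+\beta_0^2\theta_1^2)/h^2$. Then $b_0=J_0e^{-Q_0}$ has the form \eqref{model}, and
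\[
b-b_0=e^{-Q_0}\big(J\,\chi(\epsilon s/h)\,e^{Q_0-Q}-J_0\big).
\]

Write $\Lambda=1+(r^2+\theta_1^2)/h^2$. In this paragraph constants are independent of both $\epsilon$ and $h$. On $D_\epsilon$, the function $J$ and the three coefficients of $Q$ differ by $O(\epsilon)$ from their values at $(0,0,\theta)$. Applying $h\nabla_{z,r}$ to them once or twice gives $O(h)=O(\epsilon)$. Also $|s|/h\lesssim\Lambda$. It follows that
\[
J-J_0,\qquad\chi(\epsilon s/h)-1,\qquad Q-Q_0
\]
are $O(\epsilon\Lambda)$, and remain so when $h\nabla_{z,r}$ is applied once or twice. The same derivatives of $Q_0$ are $O(\Lambda)$. By the product rule there is a constant $C$ with
\[
h^j|\nabla_{z,r}^j(b-b_0)|\lesssim\epsilon\,\Lambda^Ce^{C\epsilon\Lambda-Q_0},\qquad j=0,1,2.
\]
As $Q_0\gtrsim\Lambda-1$, the right hand side is $\lesssim\epsilon\Lambda^{-2}$ for small $\epsilon$, so $[b-b_0]_h\lesssim\epsilon$. The two parts of Proposition \ref{euclid} now give $B_b(u)\ge(c-C'\epsilon)\norm{u}_h^2$ with constants $c,C'>0$. This proves \eqref{positive} for a small $\epsilon$, which is fixed from now on.

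\medskip\noindent\textbf{Step (4): Proof of \ref{lower}.}
Choose $R$ such that $2\sqrt H\le\epsilon R$ over $L$. Then, over $L$, the function $\chi(\epsilon s/h)$ vanishes unless $|\lambda|\le Rh$. Suppose that $z\in U$ and $|\lambda(z,v)|\le Rh$, and let $h$ be small. By \eqref{taylor}, as long as $\gamma_{z,v}$ stays in $L$ it satisfies
\[
\rho\ge\rho(p)-\epsilon-R^2h^2/(4c_0)>0.
\]
Since $L$ is closed and $\{\rho>0\}$ is open in $M$, the maximal geodesic through $(z,v)$ never leaves $L$. Thus it belongs to $\Gamma(Rh)$. If moreover $Rh\le c_0t_0/2$, then \eqref{taylor} gives $\rho(\gamma_{z,v}(t))-\rho(z)\ge c_0t_0^2/2>2\epsilon$ for $|t|\ge t_0$. So this geodesic meets $U$ only at times $|t|<t_0$.

Recall that $r\theta_1=\rho(\gamma_{z,v}(t))-\rho(z)$. For the kernel $b$, the $t$-integral in \eqref{polar} therefore contains the integral of $f$ over the whole maximal geodesic. By \eqref{santalo},
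\[
B_b(u)=\int_{SM}\chi(\epsilon s/h)\,e^{(\rho-s^2)/h^2}\,u(z)\,If(\gamma_{z,v})=\int_{\Gamma(Rh)}e^{\rho_*/h^2}If\cdot I_Vu\ \d\gamma,
\]
with the weight $V=\chi(\epsilon s/h)\,e^{(\rho-\rho_*-s^2)/h^2}$. On the support of $V$ we have $|\lambda|+|s|\lesssim h$, and $0\le\rho-\rho_*\lesssim h^2$ by \eqref{taylor}. As $\dot\rho=\lambda$ and $\dot s$ is bounded over $L$, we get $|V|+h|\dot V|\lesssim\jb{\lambda/h}^{-2}$. Now \eqref{positive}, the Cauchy--Schwarz inequality and \ref{upper} give
\[
\norm{u}_h^2\lesssim B_b(u)\lesssim\norm{e^{\rho_*/h^2}If}_{\Gamma(Rh)}\,\norm{u}_h,
\]
which proves \ref{lower}.
\end{proof}

\section{Proof of the Stability Estimate}\label{s_proof}

In this section $W$ is a weight with invertible values and $A\ge1$ is a number with
\begin{equation}\label{weightbound}
|W|\vee|W^{-1}|\vee|\dot W|\le A.
\end{equation}
Implicit constants are independent of $W$, $A$, $h$ and the functions being estimated.

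\subsection{Carleman Estimate}\label{ss_carleman}
We keep the assumptions and notation of Section \ref{s_local}.

\begin{theorem}\label{carleman}
There is $h_1>0$, independent of $W$ and $A$, such that for $0<h\le h_1A^{-2}$
\[
\big|(e^{\rho/h^2}f,\phi)_{L^2(M)}\big|\lesssim A\,h^{-3/2}\,\norm{e^{\rho_*/h^2}I_Wf}_{\Gamma_L}\,\norm{\phi}_{H^1(M)}
\]
for all $\phi\in H^1(M,\C^n)$ and all bounded Borel $f:M\to\C^n$ that vanish outside $\{\rho\ge1\}$.
\end{theorem}

\begin{proof}
Cover the compact set $\{\rho\ge1\}$ by finitely many neighbourhoods $U_j$ from Theorem \ref{local}. Let $R$ be the largest and $h_0$ the smallest of the associated constants, and let $h\le h_0$. Choose $\psi_j\in C^\infty(M)$, supported in $U_j$, with $\sum_j\psi_j=1$ on $\{\rho\ge1\}$. Put
\[
u_j=e^{\rho/h^2}\psi_jf,\qquad S=\sum_j\norm{u_j}_h<\infty,
\]
where each norm is computed in the coordinates of $U_j$.

For $\gamma\in\Gamma(Rh)$ let $t_*$ be the unique time at which $\rho=\rho_*$; it depends continuously on $\gamma$. Define weights along these geodesics by
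\[
W_j(t)=\psi_j(t)\,\id-\psi_j(t_*)W(t_*)^{-1}W(t),\qquad V_j=e^{-(\rho-\rho_*)/h^2}W_j.
\]
Since $e^{\rho/h^2}f=\sum_iu_i$, we have the identity
\begin{equation}\label{freeze}
e^{\rho_*/h^2}I(\psi_jf)=\psi_j(t_*)W(t_*)^{-1}\,e^{\rho_*/h^2}I_Wf+\sum_iI_{V_j}u_i.
\end{equation}

We show that $V_j$ is small. Whether or not $t_*$ is an endpoint, we have $\lambda(t_*)(t-t_*)\ge0$ for all $t\in[0,\tau]$. As $\lambda$ is increasing, $|\lambda|$ is therefore smallest at $t_*$, and so $|\lambda(t_*)|\le Rh$. Further, $W_j(t_*)=0$ and $|\dot W_j|\lesssim A^2$. With $y=|t-t_*|/h$, these facts and \eqref{taylor} give
\[
|W_j|\lesssim A^2hy,\qquad|\lambda|/h\lesssim1+y,\qquad(\rho-\rho_*)/h^2\ge c_0y^2.
\]
Consequently
\[
|V_j|+h|\dot V_j|\lesssim A^2h\,(1+y)^2e^{-c_0y^2}\lesssim A^2h\,\jb{\lambda/h}^{-2}.
\]

Take the norm $\norm{\cdot}_{\Gamma(Rh)}$ in \eqref{freeze}. Apply Theorem \ref{local}\ref{lower} to the left hand side and Theorem \ref{local}\ref{upper} to each term $I_{V_j}u_i$. Summing over $j$ yields
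\[
S\lesssim A\,\norm{e^{\rho_*/h^2}I_Wf}_{\Gamma_L}+A^2h\,S.
\]
If $A^2h\le h_1$ and $h_1\le h_0$ is small enough, the last term can be absorbed on the left. Finally, extend $\phi$ to $H^1(N)$ with comparable norm and cut it off in each chart. Then \eqref{crude} gives $|(u_j,\phi)_{L^2(M)}|\lesssim h^{-3/2}\norm{u_j}_h\norm{\phi}_{H^1(M)}$, and we sum over $j$ once more.
\end{proof}

\begin{remark}
Some regularity of $W$ and some restriction on $d$ are needed. For straight lines, $I_W$ can have a non-trivial kernel when $W$ is positive and continuous, in any dimension $d\ge2$ \cite{GoNo17}, and when $W$ is positive and smooth, for $d=2$ \cite{Bom93}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
We first treat the linear problem.

\begin{proposition}\label{linear}
Let $d$, $O$ and $K$ be as in Theorem \ref{main}. There are $\mu\in(0,1)$ and a non-decreasing function $C(\cdot)$ such that, for all weights with \eqref{weightbound} and all $f\in C^1(M,\C^n)$,
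\[
\norm{f}_{L^2(K)}\le C(A)\,\norm{f}_{C^1(M)}^{1-\mu}\,\norm{I_Wf}_{L^2(\M_O)}^{\mu}.
\]
\end{proposition}

\begin{proof}
We may assume that $K\neq\emptyset$ and $\norm{f}_{C^1(M)}=1$. Put $\delta=\norm{I_Wf}_{L^2(\M_O)}$, so that $\delta\lesssim A$.

Suppose first that $\min_K\rho>\inf_O\rho$. After composing $\rho$ with an increasing affine map, we have $\inf_O\rho<0$ and $\rho\ge4$ on $K$. Let $\bar\rho=\max_L\rho\ge4$, and let $f_1$ equal $f$ on $\{\rho\ge1\}$ and zero elsewhere. On the geodesics of $\Gamma_L$ with $\rho_*\ge1$ we have $I_Wf_1=I_Wf$. On the others we use $|I_Wf_1|\lesssim A$. Hence
\begin{equation}\label{cutoff}
\norm{e^{\rho_*/h^2}I_Wf_1}_{\Gamma_L}\lesssim e^{\bar\rho/h^2}\delta+Ae^{1/h^2}.
\end{equation}
Choose a smooth $\psi:M\to[0,1]$, supported in $\{\rho>3\}$ and equal to $1$ on $K$. The function $\phi=e^{-\rho/h^2}\psi f$ satisfies $\norm{\phi}_{H^1(M)}\lesssim h^{-2}e^{-3/h^2}$. Apply Theorem \ref{carleman} to $f_1$ and $\phi$, and use $h^{-7/2}\lesssim e^{1/h^2}$. In terms of $x=e^{-1/h^2}$ the result is
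\[
\norm{f}_{L^2(K)}^2\le\int_M\psi|f|^2\lesssim A^2\big(x^{2-\bar\rho}\,\delta+x\big),\qquad0<x\le x_A:=e^{-A^4/h_1^2}.
\]
For $x>x_A$ we have trivially $\norm{f}_{L^2(K)}^2\lesssim x/x_A$. So the estimate holds for all $x>0$ once $A^2$ is replaced by $A^2/x_A$. Taking $x=\delta^{1/(\bar\rho-1)}$, or letting $x\to0$ if $\delta=0$, proves the claim with $\mu=1/(2\bar\rho-2)$.

In the remaining case $K$ contains a minimum point $p$ of $\rho$. By Lemma \ref{critical}, $O=M$ and $p$ is the only minimum point. As in \cite[Lemma 5.4]{Boh21}, we move it. Compose $\rho$ with the short-time flow of a vector field that is tangent to $\partial M$ and non-zero at $p$. The resulting function $\tilde\rho$ is $C^2$-close to $\rho$, hence strictly convex, and its only minimum point differs from $p$. Write $M=K_1\cup K_2$ with compact sets that avoid the minimum points of $\rho$ and $\tilde\rho$ respectively. The first case applies to both sets. As $\delta\lesssim A$, both estimates hold with the smaller of the two exponents, and we add them.
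\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{linear} to $f=\Phi-\Psi$ and the weight of Lemma \ref{pseudolin}. By that lemma we can take $A$ to be a non-decreasing function of $\norm{\Phi}_{L^\infty}\vee\norm{\Psi}_{L^\infty}$, so large that also $|I_Wf|\le A\,|C_\Phi-C_\Psi|$. Since $\norm{f}_{C^1}\le2(\norm{\Phi}_{C^1}\vee\norm{\Psi}_{C^1})$, this gives \eqref{maineq}.
\end{proof}

\begin{remark}\label{continuous}
Suppose that $\Phi,\Psi$ are merely continuous and $C_\Phi=C_\Psi$ on $\M_O$. Then \eqref{cutoff} holds for $f=\Phi-\Psi$ with $\delta=0$, up to the factor $\norm{f}_{L^\infty}$. Apply Theorem \ref{carleman} with $\phi=e^{-\rho/h^2}\phi_0$, where $\phi_0$ is smooth and supported in $\{\rho>3\}$, and let $h\to0$. It follows that $f=0$ on $\{\rho>3\}$. Varying the affine normalisation of $\rho$ covers all of $O$ except at most one point, so $\Phi=\Psi$ on $O$.
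\end{remark}

\section{Appendix}

We prove the two facts about convexity that were used above. The first is standard, and the second is contained in \cite[Lemma 2.5]{PSUZ19}.

\begin{lemma}\label{short}
Let $M$ be isometrically embedded in a closed manifold $N$ of the same dimension. If $t_0>0$ is small enough, then every geodesic segment of $N$ with length at most $t_0$ and endpoints in $M$ lies in $M$.
\end{lemma}

\begin{proof}
Write $M=\{\vartheta\le0\}$, with $\vartheta\in C^\infty(N)$ and $\d\vartheta\ne0$ on $\partial M$. By strict convexity, $\Hess\vartheta$ is positive definite on $\ker\d\vartheta$ at $\partial M$, and hence within distance $t_0$ of $\partial M$ if $t_0$ is small. If the segment left $M$, then $\vartheta$ would have an interior maximum on it within that distance. There $\dot\vartheta=0$ and thus $\ddot\vartheta>0$, a contradiction.
\end{proof}

\begin{lemma}\label{critical}
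Let $\rho:O\to\R$ be as in Definition \ref{foliation} and let $p\in O$ be a critical point or a minimum point of $\rho$. Then $O=M$ and $\rho>\rho(p)$ on $M\setminus\{p\}$.
\end{lemma}

\begin{proof}
Join $p$ to a given point of $M\setminus\{p\}$ by a geodesic $\gamma$ in $M$. In both cases $\rho\circ\gamma$ has non-negative derivative at $p$, so it is strictly increasing as long as $\gamma$ stays in $O$. After a short time $\gamma$ is thus confined to a set $\{\rho\ge c\}$ with $c>\inf_O\rho$. This is a compact subset of $O$, so $\gamma$ never leaves $O$, and $\rho>\rho(p)$ at its endpoint.
\end{proof}

\end{document}
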